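\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Symbiotic solitons: a short proof]
{A short proof of the existence and concentration of symbiotic bright solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two condensates with repulsive self-interaction can form a bright soliton together if they attract each other strongly enough. Lin and Wei proved the existence of such solitons as least energy solutions of two coupled Schr\"odinger equations, and found where they concentrate. We give a short, self-contained proof of their four theorems. It rests on one elementary inequality: on Nehari's manifold, the gradient of the energy is bounded by the square root of the energy excess. This yields all the compactness that is needed. Applied to a single explicit test function, it also locates the spike in a bounded domain, without Schwarz symmetrization or energy expansions on large balls.
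\end{abstract}

\maketitle

\section{Introduction}

A mixture of two Bose--Einstein condensates in a domain $\Om\subseteq\R^N$, $N\le 3$, is described by the Gross--Pitaevskii equations
\[
i\hbar\,\p_t\psi_j=-\frac{\hbar^2}{2M}\Delta\psi_j+\tilde V_j(x)\psi_j
+\big(U_{j1}|\psi_1|^2+U_{j2}|\psi_2|^2\big)\psi_j,\qquad j=1,2,
\]
with $U_{12}=U_{21}$. If $U_{jj}\ge0$, neither species forms a bright soliton alone. If $U_{12}$ is sufficiently negative, each species can trap the other, and the resulting state is called a symbiotic bright soliton (cf.~\cite{PB}). After rescaling, the amplitudes of a standing wave solve
\begin{equation}\label{sys}
\begin{cases}
\ve^2\Delta u-V_1(x)u+\mu_1u^3+\beta uv^2=0&\text{in }\Om,\\
\ve^2\Delta v-V_2(x)v+\mu_2v^3+\beta u^2v=0&\text{in }\Om,\\
u,v>0\ \text{ in }\Om,\qquad u=v=0\ \text{ on }\p\Om .
\end{cases}
\end{equation}
Here $\Om$ is a smooth bounded domain or $\R^N$. In the second case the boundary condition means that $u,v\to0$ at infinity. The potentials $V_j$ are continuous, and we always assume
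\begin{equation}\label{basic}
\mu_1\le0,\qquad \mu_2\le0,\qquad \beta>\sqrt{\mu_1\mu_2}.
\end{equation}

Put $F(u,v)=\mu_1u^4+2\beta u^2v^2+\mu_2v^4$. The energy of \eqref{sys} is
\[
E[u,v]=\frac12\int_\Om\big(\ve^2|\nabla u|^2+V_1u^2+\ve^2|\nabla v|^2+V_2v^2\big)-\frac14\int_\Om F(u,v).
\]
A \emph{least energy solution}, or \emph{ground state}, is a solution of \eqref{sys} with the smallest energy among nontrivial finite energy solutions. Nehari's manifold $\cN$ consists of the nonzero finite energy pairs in $H_0^1(\Om)\times H^1_0(\Om)$ for which the two integrals above are equal. We set
\[
c_{\ve,\Om,V_1,V_2}=\inf\{E[u,v]:(u,v)\in\cN,\ u,v\ge0\}.
\]

The four theorems below are Theorems 1.1--1.4 of Lin and Wei \cite{LW}. The first concerns constant potentials $\lambda_1,\lambda_2>0$, that is, the system
\begin{equation}\label{lim}
\begin{cases}
\Delta u-\lambda_1u+\mu_1u^3+\beta uv^2=0&\text{in }\R^N,\\
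\Delta v-\lambda_2v+\mu_2v^3+\beta u^2v=0&\text{in }\R^N.
\end{cases}
\end{equation}

\begin{theorem}\label{t1}
The level $c_{1,\R^N,\lambda_1,\lambda_2}$ is attained, and \eqref{lim} has a ground state. The two components of any ground state are radially symmetric about a common point and strictly decreasing.
\end{theorem}

Next let $\Om=\R^N$, and let the potentials satisfy
\begin{equation}\label{pot}
0<\inf_{\R^N}V_j\le\lim_{|x|\to\infty}V_j(x)=b_j^\infty\le+\infty,\qquad j=1,2.
\end{equation}
We put $c_{\ve,\R^N,b_1^\infty,b_2^\infty}=+\infty$ if $b_1^\infty+b_2^\infty=+\infty$.

\begin{theorem}\label{t2}
Let $\ve>0$ and assume \eqref{pot}. If $b_1^\infty+b_2^\infty=+\infty$, or if $c_{\ve,\R^N,V_1,V_2}<c_{\ve,\R^N,b_1^\infty,b_2^\infty}$, then $c_{\ve,\R^N,V_1,V_2}$ is attained and \eqref{sys} has a ground state.
\end{theorem}

As $\ve\to0$, these ground states concentrate where the system with frozen coefficients has the lowest energy.

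\begin{theorem}\label{t3}
Let $V_1,V_2$ be locally H\"older continuous and satisfy \eqref{pot}. Assume that
\begin{equation}\label{gap}
c_*:=\inf_{x\in\R^N}c_{1,\R^N,V_1(x),V_2(x)}<c_{1,\R^N,b_1^\infty,b_2^\infty}.
\end{equation}
\begin{itemize}
\item[(i)] For small $\ve$, the level $c_{\ve,\R^N,V_1,V_2}$ is attained and \eqref{sys} has a ground state.
\item[(ii)] Let $(u_\ve,v_\ve)$ be any ground states. For small $\ve$, the functions $u_\ve$ and $v_\ve$ have unique local maximum points $P_\ve$ and $Q_\ve$, and
\[
\frac{|P_\ve-Q_\ve|}{\ve}\to0,\qquad c_{1,\R^N,V_1(P_\ve),V_2(Q_\ve)}\to c_*\qquad\text{as }\ve\to0.
\]
Every sequence $\ve\to0$ has a subsequence along which $P_\ve$ tends to a point $x_0$ and $(u_\ve(P_\ve+\ve y),v_\ve(Q_\ve+\ve y))$ converges, in $H^1$ and $C^2_{loc}$, to a ground state of \eqref{lim} with $\lambda_j=V_j(x_0)$.
\end{itemize}
\end{theorem}

In a bounded domain with constant potentials, the position of the spike is decided by the boundary.

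\begin{theorem}\label{t4}
Let $\Om$ be a smooth bounded domain and $V_j\equiv\lambda_j>0$. Then \eqref{sys} has a least energy solution for every $\ve>0$. Let $(u_\ve,v_\ve)$ be any such solutions. For small $\ve$, the functions $u_\ve$ and $v_\ve$ have unique local maximum points $P_\ve$ and $Q_\ve$. As $\ve\to0$,
\[
\frac{|P_\ve-Q_\ve|}{\ve}\to0,\qquad d(P_\ve,\p\Om),\ d(Q_\ve,\p\Om)\to\max_{P\in\Om}d(P,\p\Om),
\]
and the $C^1$ norms of $u_\ve,v_\ve$ on $\overline\Om\setminus B_\delta(P_\ve)$ tend to zero for each $\delta>0$. Every sequence $\ve\to0$ has a subsequence along which $(u_\ve,v_\ve)(P_\ve+\ve y)$ converges, in $H^1$ and $C^2_{loc}$, to a ground state of \eqref{lim}.
\end{theorem}

\begin{remark}
We have written out three conventions that are tacit in \cite{LW} and are used in the proofs there: the potentials are regular, $\ve$ is small in Theorem~\ref{t3}, and profiles converge along subsequences. We need H\"older continuity only for the uniqueness of $P_\ve,Q_\ve$ and the convergence of second derivatives. For continuous potentials, the rest of Theorem~\ref{t3} holds with any choice of local maximum points.
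\end{remark}

In \cite{LW}, the problem on $\R^N$ is approximated by problems on balls, and symmetry comes from moving planes. Several steps, including the energy expansion on large balls, are taken from the authors' earlier papers (see \cite{LW1,LW2}). Other existence proofs for constant potentials use Schwarz symmetrization, as in Ma and Zhao \cite{MZ}, or concentration-compactness, as in Correia \cite{C}; see also Brezis and Lieb \cite{BL}. The scalar models for Theorems~\ref{t2} and~\ref{t3} are due to Rabinowitz \cite{R} and Wang \cite{W}.

Theorem~\ref{t4} is the most delicate of the four, because it depends on an exponentially small term in the energy. Its scalar model is due to Ni and Wei \cite{NW}. The simplest earlier proof known to us is that of del Pino and Felmer \cite{DF}, which is the scheme followed in \cite{LW}; see Byeon \cite{B} for general nonlinearities. One truncates the solution, symmetrizes it, and then proves a sharp lower bound for the least energy on a large ball.

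Our proof removes these three steps. We extend the solution by zero and regard it as an almost minimizer on $\R^N$. By Lemma~\ref{grad}, its energy excess controls the square of its error in the equation on $\R^N$. One integration by parts, against an exponential centred outside $\Om$, bounds that error from below (Lemma~\ref{lower}). We have not seen this argument elsewhere. Lemma~\ref{grad} also makes every minimizing sequence a Palais--Smale sequence, so one compactness lemma serves all four theorems. We need no approximation by balls, moving planes, Ekeland principle or blow-up analysis at the boundary. For the existence statement of Theorem~\ref{t1} alone, the gain over symmetrization is small; the main saving is in the other three theorems.

The individual tools are classical. Lemma~\ref{grad} is a form of the inequality $|g'|^2\le Cg$ for nonnegative functions with bounded second derivative (cf.~Glaeser \cite{G}). Lemma~\ref{cube} is the nonvanishing argument of Lieb \cite{Li} and Lions \cite{Lio}. The proof of symmetry by polarization follows Bartsch, Weth and Willem \cite{BWW} and Moroz and Van Schaftingen \cite{MV}. The proof that the peak is unique goes back to Ni and Takagi \cite{NT}. Beyond Sobolev's and Rellich's theorems, we use only linear elliptic theory from \cite{GT}: $W^{2,p}$ and Schauder estimates, the strong maximum principle, and Hopf's lemma.

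The paper is organized as follows. Section~2 contains the gradient inequality, the compactness lemma and a decay estimate. Theorems~\ref{t1} and~\ref{t2} are proved in Section~3, Theorem~\ref{t3} in Section~4, and Theorem~\ref{t4} in Section~5.

The letter $C$ stands for positive constants that do not depend on $\ve$ or on the index of a sequence. Functions in $H_0^1(\Om)$ are extended by zero to $\R^N$, and integrals with no indicated domain are over $\R^N$.

\section{Nehari's Manifold Approach: A Gradient Inequality}

By scaling we may work with $\ve=1$. Fix $b>0$. A \emph{potential} is a pair $V=(V_1,V_2)$ of continuous functions with $V_j\ge b$. For $w=(u,v)$ write
\[
\|w\|_V^2=\int\big(|\nabla u|^2+V_1u^2+|\nabla v|^2+V_2v^2\big),\qquad G(w)=\int F(w).
\]
Let $H$ be the Hilbert space of pairs in $H_0^1(\Om)\times H_0^1(\Om)$ with finite norm. Smooth compactly supported pairs are dense in $H$, by cutoff and mollification. Then $E=\frac12\|\cdot\|_V^2-\frac14G$, and we put
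\begin{gather*}
\cN(\Om,V)=\{w\in H\setminus\{0\}:\|w\|_V^2=G(w)\},\\
m(\Om,V)=\inf_{w\in\cN(\Om,V)}\|w\|_V^2,\qquad m(V)=m(\R^N,V).
\end{gather*}
We set $m(V)=+\infty$ if some $V_j\equiv+\infty$. Replacing $(u,v)$ by $(|u|,|v|)$ changes neither $\|w\|_V$ nor $G(w)$, and $E=\frac14\|w\|_V^2$ on $\cN$. Hence
\begin{equation}\label{scale}
c_{\ve,\Om,V_1,V_2}=\tfrac14\,\ve^N\,m\big(\Om/\ve,V(\ve\,\cdot)\big).
\end{equation}

By \eqref{basic}, the form $\mu_1s^2+2\beta st+\mu_2t^2$ has negative determinant. So it is positive at some point, and there $st>0$. Thus $F$ takes positive values, and so does $G$. If $G(w)>0$, a multiple of $w$ lies in $\cN$ and has squared norm $\|w\|_V^4/G(w)$. Therefore $m(\Om,V)$ is finite, and it is the best constant in the inequality
\begin{equation}\label{sob}
m(\Om,V)\,G(w)\le\|w\|_V^4\qquad\text{for all }w\in H.
\end{equation}

\begin{lemma}\label{cube}
There is $\delta_0=\delta_0(N,b,\beta)>0$ such that every $w\in\cN(\Om,V)$ satisfies $\|w\|_V^2\ge\delta_0$, and $\int_Ku^2v^2\ge\delta_0$ for some unit cube $K$.
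\end{lemma}

\begin{proof}
Tile $\R^N$ by unit cubes $K$ and put $s_K=(\int_Ku^2v^2)^{1/2}$. The inequalities of H\"older and Sobolev give $s_K\le C\|w\|^2_{H^1(K)}$. Since $\mu_j\le0$,
\[
\|w\|_V^2=G(w)\le2\beta\sum_Ks_K^2\le C\,\|w\|_V^2\,\sup_Ks_K .
\]
So $\sup_Ks_K\ge1/C$, and both claims follow.
\end{proof}

The next lemma is the main tool.

\begin{lemma}\label{grad}
Let $m=m(\Om,V)$ and $w\in\cN(\Om,V)$, with $\|w\|_V^2\le M$. Then
\begin{equation}\label{key}
|E'(w)\phi|\le C\,\big(\|w\|_V^2-m\big)^{1/2}\,\|\phi\|_V\qquad\text{for all }\phi\in H,
\end{equation}
where $C$ depends only on $M,N,b,\beta,\mu_1,\mu_2$. In particular, minimizers are weak solutions.
\end{lemma}

\begin{proof}
Let $A=\|w\|_V^2=G(w)$ and $\|\phi\|_V=1$. By \eqref{sob}, the polynomial
\[
g(t)=\|w+t\phi\|_V^4-m\,G(w+t\phi)
\]
is nonnegative. It has degree at most four, and its coefficients are bounded by Sobolev's inequality. Moreover
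\[
g(0)=A(A-m),\qquad g'(0)=4m\,E'(w)\phi+4(A-m)\langle w,\phi\rangle_V .
\]
If $A=m$, then $g$ has a minimum at $0$ and $g'(0)=0$. Otherwise take $t=\pm\sqrt{A-m}$ in the inequality $0\le g(0)+tg'(0)+Ct^2$, valid for $t^2\le M$. In both cases $|g'(0)|\le C\sqrt{A-m}$. Since $m\ge\delta_0$, this gives \eqref{key}.
\end{proof}

\begin{lemma}\label{comp}
Let $V^n$ be potentials and $0\le w_n\in\cN(\R^N,V^n)$. Suppose that $\|w_n\|^2_{V^n}$ and $m(V^n)$ have the same finite limit $\ell$. Then there are points $y_n$ with the following property. Assume that, along a subsequence, $V^n(y_n+\cdot)\to W$ locally uniformly, where each $W_j$ is either finite or identically $+\infty$. Then
\begin{itemize}
\item[(a)] $m(W)\le\ell$;
\item[(b)] if $m(W)=\ell$, a further subsequence of $w_n(y_n+\cdot)$ converges in $H^1$ to a nonnegative minimizer for $m(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_n$ be the centre of the cube given by Lemma~\ref{cube}, and translate so that $y_n=0$. Along a subsequence, $w_n\to\bar w=(\bar u,\bar v)$ weakly in $H^1$, strongly in $L^4_{loc}$, and almost everywhere. By the choice of $y_n$, we have $\bar u\bar v\not\equiv0$. Write
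\begin{equation}\label{split}
\|w_n\|^2_{V^n}=\|w_n\|^2_{(b,b)}+\int\big[(V^n_1-b)u_n^2+(V_2^n-b)v_n^2\big].
\end{equation}
Weak lower semicontinuity and Fatou's lemma give $\|\bar w\|_W^2\le\ell$. In particular $W$ is finite.

For smooth compactly supported $\phi$, the right side of \eqref{key} tends to zero along our sequence. So $\bar w$ is a weak solution for the potential $W$. Testing with $\bar w$ shows that $\bar w\in\cN(\R^N,W)$, whence
\[
m(W)\le\|\bar w\|_W^2\le\ell .
\]
If $m(W)=\ell$, then $\bar w$ is a minimizer, and neither term on the right of \eqref{split} can drop in the limit. Thus $\|w_n\|_{(b,b)}\to\|\bar w\|_{(b,b)}$, and the convergence is strong.
\end{proof}

\begin{lemma}\label{decay}
Let $w_n\ge0$ be finite energy weak solutions in domains $\Om_n$ with potentials $V^n$. Suppose that $w_n$ converges in $H^1(\R^N)$. Then, for each $0<\alpha<\sqrt b$,
\[
|w_n(y)|\le Ce^{-\alpha|y|}\qquad\text{for all $y$ and $n$.}
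\]
\end{lemma}

\begin{proof}
Since $N\le3$, we have $H^1\subset L^6$, so $u_nv_n^2$ converges in $L^2$. Hence the functions $h_n=\beta(b-\Delta)^{-1}(u_nv_n^2)\ge0$ converge in $H^2(\R^N)$, and therefore in $C_0(\R^N)$. In $\Om_n$ we have $(b-\Delta)u_n\le\beta u_nv_n^2$, and testing with $(u_n-h_n)^+$ gives $u_n\le h_n$. The same argument applies to $v_n$. So the $w_n$ are bounded and tend to zero at infinity, uniformly in $n$.

Choose $R$ such that $\beta|w_n|^2\le b-\alpha^2$ outside $B_R$. Choose $C$ such that $\psi=Ce^{-\alpha|y|}\ge|w_n|$ in $B_R$. In $\Om_n\setminus\overline B_R$ we have $(\alpha^2-\Delta)u_n\le0\le(\alpha^2-\Delta)\psi$. Testing with $(u_n-\psi)^+$ gives $u_n\le\psi$. Likewise $v_n\le\psi$.
\end{proof}

Let $w\ge0$ be a minimizer for $m(\Om,V)$. It is a weak solution by Lemma~\ref{grad}. It is bounded and decays exponentially, by Lemma~\ref{decay} applied to a constant sequence. Linear theory gives $w\in W^{2,p}_{loc}$ for all finite $p$, with regularity up to $\p\Om$, and $w\in C^2$ if $V$ is locally H\"older continuous. Since $uv\not\equiv0$, the strong maximum principle gives $u,v>0$ in $\Om$. Finally, every nontrivial finite energy solution lies in $\cN$. Consequently, \emph{when $m(\Om,V)$ is attained, the ground states are exactly the nonnegative minimizers.}

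\section{Proofs of Theorem \ref{t1} and Theorem \ref{t2}}

Let $\lambda=(\lambda_1,\lambda_2)$. Lemma~\ref{comp} with $V^n=W=\lambda$ gives at once the existence part of Theorem~\ref{t1}, in the following form.

\begin{lemma}\label{minseq}
Every nonnegative minimizing sequence for $m(\lambda)$ has a subsequence that, after translations, converges in $H^1$ to a ground state of \eqref{lim}.
\end{lemma}

The next lemma completes the proof of Theorem~\ref{t1}.

\begin{lemma}\label{sym}
Let $w=(u,v)$ be a ground state of \eqref{lim}, translated so that $u$ has its maximum at $0$. Then $u$ and $v$ are radial, $u'(r),v'(r)<0$ for $r>0$, and $u''(0),v''(0)<0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be an open half-space, with normal $\nu$, and let $\sigma$ be the reflection in $\p\Sigma$. We use the strong maximum principle and Hopf's lemma in this form. Suppose $p\in C^2(\overline\Sigma)$ is nonnegative, vanishes on $\p\Sigma$, and satisfies $-\Delta p+ap\ge0$ with $a$ bounded. Then either $p\equiv0$, or $\p_\nu p$ vanishes nowhere on $\p\Sigma$.

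Define $\hat w=(\hat u,\hat v)$ componentwise as $\max(w,w\circ\sigma)$ in $\Sigma$ and $\min(w,w\circ\sigma)$ outside $\Sigma$. For almost every pair $\{y,\sigma y\}$, this operation either keeps or exchanges the two values of $(u,|\nabla u|)$, and likewise for $v$. So it preserves $\|w\|_\lambda$, $\int u^4$ and $\int v^4$. It does not decrease $\int u^2v^2$, since it pairs the larger value of $u$ with the larger value of $v$. Thus $G(\hat w)\ge G(w)$, and \eqref{sob} forces equality. Hence $\hat w$ is also a ground state, and in particular it is smooth.

Put $(\check u,\check v)=\hat w\circ\sigma$, $p=\hat u-\check u$ and $q=\hat v-\check v$. In $\Sigma$ we have $p=|u-u\circ\sigma|$, $q=|v-v\circ\sigma|$, and
\[
-\Delta p+a_1p=\beta\check u(\hat v+\check v)\,q,\qquad
-\Delta q+a_2q=\beta\check v(\hat u+\check u)\,p
\]
with bounded $a_1,a_2$. So $p\equiv0$ if and only if $q\equiv0$. On $\p\Sigma$ we have $|\p_\nu p|=2|\p_\nu u|$ and $|\p_\nu q|=2|\p_\nu v|$. We obtain an alternative:
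\begin{center}
\emph{either $w=w\circ\sigma$, or $\p_\nu u$ and $\p_\nu v$ vanish nowhere on $\p\Sigma$.}
\end{center}

If $0\in\p\Sigma$, the first case holds because $\nabla u(0)=0$. Hence $w$ is radial. If $\Sigma=\{y_1>r\}$ with $r>0$, the first case would make $w$ periodic in $y_1$, which is impossible. So $u'(r)$ and $v'(r)$ never vanish, and they are negative because $u,v$ are positive and decay.

Finally, $p=-\p_1u$ is positive in $\{y_1>0\}$ and vanishes on its boundary. There it satisfies
\[
-\Delta p+(\lambda_1-3\mu_1u^2-\beta v^2)p=-2\beta uv\,\p_1v\ge0 .
\]
Hopf's lemma gives $u''(0)<0$. In the same way $v''(0)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Put $b^\infty=(b_1^\infty,b_2^\infty)$. By \eqref{scale}, both hypotheses say that $\ell:=m(V(\ve\,\cdot))<m(b^\infty)$. Apply Lemma~\ref{comp} to a nonnegative minimizing sequence, with $V^n=V(\ve\,\cdot)$. If $|y_n|\to\infty$ along a subsequence, then $W=b^\infty$, contrary to (a). So we may assume that $y_n$ converges. Then $W$ is a translate of $V(\ve\,\cdot)$, so $m(W)=\ell$, and (b) provides a minimizer.
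\end{proof}

\section{Proof of Theorem \ref{t3}}

Put $m_*=\inf_xm(V(x))=4c_*$, where $V(x)$ is regarded as a constant potential. We begin with an upper bound for the energy.

\begin{lemma}\label{up1}
$\limsup_{\ve\to0}m(V(\ve\,\cdot))\le m_*$.
\end{lemma}

\begin{proof}
Let $x\in\R^N$, and let $\phi$ be a smooth compactly supported pair with $G(\phi)>0$. By translation invariance and \eqref{sob},
\[
m(V(\ve\,\cdot))=m(V(x+\ve\,\cdot))\le\frac{\|\phi\|^4_{V(x+\ve\,\cdot)}}{G(\phi)}\longrightarrow\frac{\|\phi\|^4_{V(x)}}{G(\phi)} .
\]
Now take the infimum over $\phi$ and $x$.
\end{proof}

The following description of the peaks is used here and in Section~5.

\begin{lemma}\label{peak}
Let $w_n$ be ground states for $(\Om_n,V^n)$ that converge in $H^1$ to a radial ground state $\bar w$ of \eqref{lim}. Suppose that each ball lies in $\Om_n$ for large $n$, and that $V^n$ is bounded on each ball, uniformly in $n$.
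\begin{itemize}
\item[(a)] We have $w_n\to\bar w$ in $C^1_{loc}$, and all local maximum points of $u_n$ and $v_n$ in $\Om_n$ tend to $0$.
\item[(b)] If $V^n$ is also bounded in a H\"older norm on each ball, then $w_n\to\bar w$ in $C^2_{loc}$. For large $n$, each of $u_n,v_n$ has exactly one local maximum point.
\end{itemize}
\end{lemma}

\begin{proof}
The $w_n$ are uniformly bounded by Lemma~\ref{decay}. Interior $W^{2,p}$ estimates give convergence in $C^1_{loc}$, and in case (b) Schauder estimates give convergence in $C^2_{loc}$. Each $u_n$ attains its maximum because it decays. By Lemma~\ref{decay} there is $R$ such that $\beta v_n^2<b$ outside $B_R$. There
\[
\Delta u_n=(V_1^n-\mu_1u_n^2-\beta v_n^2)u_n>0,
\]
so all local maximum points of $u_n$ lie in $\overline B_R$. They can accumulate only at critical points of $\bar u$, and by Lemma~\ref{sym} the only one is $0$. The same lemma shows that $D^2\bar u(0)=\bar u''(0)I$ is negative definite. So in case (b), for large $n$, the function $u_n$ is strictly concave in a fixed ball about $0$ and has at most one critical point there. The argument for $v_n$ is the same.
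\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Lemma~\ref{up1} and \eqref{gap}, we have $m(V(\ve\,\cdot))<m(b^\infty)$ for small $\ve$. So (i) follows from Theorem~\ref{t2}.

For (ii), it suffices to show that every sequence $\ve_n\to0$ has a subsequence along which the assertions hold. Put $V^n=V(\ve_n\,\cdot)$ and $w_n=(u_{\ve_n},v_{\ve_n})(\ve_n\,\cdot)$. We may assume that $\|w_n\|_{V^n}^2=m(V^n)\to\ell\le m_*$. Take $y_n$ from Lemma~\ref{comp} and put $x_n=\ve_ny_n$.

If $|x_n|\to\infty$ along a subsequence, then $W=b^\infty$ and $m(b^\infty)\le\ell\le m_*$, contrary to \eqref{gap}. So we may assume that $x_n\to x_0$. Then $W=V(x_0)$, and
\[
m_*\le m(V(x_0))\le\ell\le m_* .
\]
By Lemma~\ref{comp}(b), a subsequence of $w_n(y_n+\cdot)$ converges in $H^1$ to a ground state for $V(x_0)$. After adding a fixed vector to $y_n$, we may take this ground state to be radial. Lemma~\ref{peak} now shows that $P_{\ve_n}$ and $Q_{\ve_n}$ are unique and that both equal $x_n+o(\ve_n)$. It also gives the convergence of the profiles.

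Finally, $m(\lambda)$ is continuous in $\lambda$. Indeed, if $\lambda_j\le\theta\lambda_j'$ for $j=1,2$ and $\theta\ge1$, then $m(\lambda)\le\theta^2m(\lambda')$ by \eqref{sob}. Therefore $c_{1,\R^N,V_1(P_{\ve_n}),V_2(Q_{\ve_n})}\to\frac14m(V(x_0))=c_*$.
\end{proof}

\section{Proof of Theorem \ref{t4}}

By symmetry we may assume $\lambda_1\le\lambda_2$, and we take $b=\lambda_1$. Write $\|\cdot\|=\|\cdot\|_\lambda$ and
\[
\kappa=\sqrt{\lambda_1},\qquad \rho=\max_{P\in\Om}d(P,\p\Om),\qquad m=m(\lambda),\qquad m_\ve=m(\Om/\ve,\lambda)\ge m .
\]
By Rellich's theorem, a nonnegative minimizing sequence for $m_\ve$ has a weak limit point $w$ with $\|w\|^2\le m_\ve=G(w)$. Inequality \eqref{sob} forces $\|w\|^2=m_\ve$. So a least energy solution exists for every $\ve>0$.

We locate the spike by estimating $m_\ve-m$ from both sides.

\begin{lemma}\label{upper}
If $0<\alpha<\kappa$, then $m_\ve-m\le Ce^{-2\alpha\rho/\ve}$ for small $\ve$.
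\end{lemma}

\begin{proof}
After a translation, $\Om/\ve$ contains the ball $B_T$ with $T=\rho/\ve$. Let $w$ be a radial ground state of \eqref{lim}, and put $\eta(y)=\min\{1,(T-|y|)^+\}$. Testing \eqref{lim} with $\eta^2w$ gives the first of the identities
\[
\|\eta w\|^2=\int\eta^2F(w)+\int|\nabla\eta|^2|w|^2,\qquad G(\eta w)=\int\eta^4F(w).
\]
Both quantities differ from $G(w)=m$ by at most $C\int_{|y|>T-1}|w|^2$. This integral is $O(e^{-2\alpha T})$, by Lemma~\ref{decay} with an exponent in $(\alpha,\kappa)$. Now use $m_\ve\le\|\eta w\|^4/G(\eta w)$.
\end{proof}

Let $\ve_n\to0$. As before, we may pass to subsequences. By Lemma~\ref{upper}, the rescaled least energy solutions, extended by zero, form a minimizing sequence for $m$. By Lemmas~\ref{minseq} and~\ref{sym}, there are points $x_n$ such that
\[
w_n(y)=(u_n,v_n)(y):=(u_{\ve_n},v_{\ve_n})(x_n+\ve_ny)
\]
converges in $H^1(\R^N)$ to a radial ground state $\bar w=(\bar u,\bar v)$ of \eqref{lim}. Put $\Om_n=(\Om-x_n)/\ve_n$. Since $\bar w\ne0$, we have $d(x_n,\Om)=O(\ve_n)$, and we may assume that $x_n\to x_0\in\overline\Om$.

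\begin{lemma}\label{lower}
If $\gamma>\kappa$ and $\xi\notin\overline\Om$, then for large $n$
\[
m_{\ve_n}-m\ge C^{-1}e^{-2\gamma|\xi-x_n|/\ve_n}.
\]
\end{lemma}

\begin{proof}
Let $3\delta=\gamma^2-\kappa^2$. By Lemma~\ref{decay} there is $R$, independent of $n$, such that
\[
a_n:=\lambda_1-\mu_1u_n^2-\beta v_n^2\le\kappa^2+\delta\qquad\text{outside }B_R.
\]
Put $z_n=(\xi-x_n)/\ve_n$. Both $|z_n|$ and $d(z_n,\Om_n)$ tend to infinity. Let $L_n=|z_n|-R$ and $D_n=B_{L_n}(z_n)$, so that $D_n$ touches $B_R$ from outside. With $r=|y-z_n|$, define
\[
\phi_n=\big(e^{-\gamma r}-e^{-\gamma L_n}\big)^+ .
\]
These functions are bounded in $H^1(\R^N)$. For large $n$ we have $(N-1)\gamma/r\le\delta$ in $\Om_n$. Hence, in $D_n\cap\Om_n$,
\[
\Delta\phi_n-a_n\phi_n\ge\Big(\gamma^2-\frac{(N-1)\gamma}{r}-\kappa^2-\delta\Big)e^{-\gamma r}\ge\delta e^{-\gamma L_n}.
\]

Let $E$ be the energy on the whole space $\R^N$. The function $u_n\in H^1(\R^N)$ is nonnegative and vanishes outside $\Om_n$, in particular near $z_n$. So Green's formula in $D_n$ gives
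\begin{align*}
-E'(w_n)(\phi_n,0)&=-\int_{D_n}\big(\nabla u_n\cdot\nabla\phi_n+a_nu_n\phi_n\big)\\
&=\int_{D_n}u_n(\Delta\phi_n-a_n\phi_n)+\gamma e^{-\gamma L_n}\int_{\p D_n}u_n\\
&\ge\delta e^{-\gamma L_n}\int_{D_n}u_n .
\end{align*}
The ball $D_n$ contains the unit ball centred at $(R+1)z_n/|z_n|$, which lies in $B_{R+2}$. There $\bar u\ge\bar u(R+2)>0$, and $u_n\to\bar u$ in $L^2$. Thus $\int_{D_n}u_n\ge1/C$ for large $n$.

On the other hand, $w_n\in\cN(\R^N,\lambda)$ and $\|w_n\|^2=m_{\ve_n}$. Lemma~\ref{grad}, applied on $\R^N$, yields
\[
e^{-\gamma|z_n|}\le e^{-\gamma L_n}\le C\,|E'(w_n)(\phi_n,0)|\le C\,(m_{\ve_n}-m)^{1/2}.\qedhere
\]
\end{proof}

We can now finish the proof of Theorem~\ref{t4}. Lemmas~\ref{upper} and~\ref{lower} give $\gamma|\xi-x_n|\ge\alpha\rho-C\ve_n$. Let $n\to\infty$, and then let $\alpha\uparrow\kappa$ and $\gamma\downarrow\kappa$. We find that
\[
|\xi-x_0|\ge\rho\qquad\text{for every }\xi\notin\overline\Om .
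\]
So $B_\rho(x_0)$ lies in the interior of $\overline\Om$, which is $\Om$. Hence $x_0\in\Om$ and $d(x_0,\p\Om)=\rho$.

In particular, each ball lies in $\Om_n$ for large $n$, and Lemma~\ref{peak} applies. The points $P_{\ve_n}$ and $Q_{\ve_n}$ are therefore unique, and both equal $x_n+o(\ve_n)$. This proves the statements on their location and on the profiles.

Finally, fix $\delta>0$. By Lemma~\ref{decay} and \eqref{sys}, the functions $u_{\ve_n},v_{\ve_n}$ and their Laplacians are $O(\ve_n^{-2}e^{-1/(C\ve_n)})$ in $\Om\setminus B_{\delta/4}(x_0)$. Since $u_{\ve_n},v_{\ve_n}$ vanish on $\p\Om$, the interior and boundary $W^{2,p}$ estimates with $p>N$ \cite[Theorems 9.11 and 9.13]{GT} show that they tend to zero in $C^1(\overline\Om\setminus B_{\delta/2}(x_0))$. This set contains $\overline\Om\setminus B_\delta(P_{\ve_n})$ for large $n$, and the proof is complete. \qed

\begin{remark}
The argument that locates $x_0$ uses only that $\Om$ is the interior of its closure. Also, since $\inf_{\xi\notin\overline\Om}|\xi-x_0|=\rho$, the two lemmas give the exact exponential rate $\ve\log(m_\ve-m)\to-2\rho\min_j\sqrt{\lambda_j}$.
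\end{remark}

\end{document}
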